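\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Gh}{\hat G}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Gu}{G_{\mathrm{uni}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Unipotent supports in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group with connected centre over a finite field of characteristic $p$. For good $p$, Achar and Aubert proved that an irreducible character $\rho$ vanishes on the unipotent classes outside the closure of its unipotent support. We show that for arbitrary $p$ this holds if and only if $p$ does not divide the generic denominator of $\rho$, and we find in all cases the maximal unipotent classes on which $\rho$ is nonzero. There is only one, unless $p=2$ and $G$ has a factor $B_n$ or $C_n$ with $n\ge5$, or $D_n$ with $n\ge 8$. These exceptions all occur, and the number of maximal classes is unbounded.
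\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\bar{\mathbb F}_q$, of characteristic $p$, and let $F$ be the Frobenius map of an $\mathbb F_q$-structure. For an irreducible character $\rho$ of $G^F$, write $\Su(\rho)$ for the closure of the union of the unipotent classes $\orb$ such that $\rho$ is not identically zero on $\orb^F$. There is a unique class $\orb_\rho$ of maximal dimension on which the \emph{sum} of the values of $\rho$ is nonzero, the unipotent support of $\rho$. This was proved by Lusztig for large $p$ \cite{L5}, by Geck for good $p$ \cite{G1}, and by Geck and Malle in general \cite{GM}. Achar and Aubert \cite{AA} showed that $\Su(\rho)=\overline{\orb_\rho}$ when $p$ is good and the centre is connected; see \cite{T} for later work in good characteristic. For bad $p$ they bound only the average values, and they observe that the equality fails for $G_2$ with $p=3$. Many character values in bad characteristic have since been computed \cite{Sh2,G2,H2}, but to our knowledge $\Su(\rho)$ has not been described.

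We determine $\Su(\rho)$ for every $p$ and $F$, for groups with connected centre (Theorem~\ref{thm:main}). Let $n_\rho$ be the denominator of the degree polynomial of $\rho$. We prove that
\[
\Su(\rho)=\overline{\orb_\rho}\quad\Longleftrightarrow\quad p\nmid n_\rho .
\]
The condition on the right is automatic for good $p$. When it fails, one might still expect $\Su(\rho)$ to be the closure of a single class. This is true for odd $p$ and for the exceptional groups. For $p=2$ it fails exactly in the presence of a factor $B_n$ or $C_n$ with $n\ge5$, or $D_n$ with $n\ge8$, and we give the components explicitly. In $\mathrm{Sp}_{10}(2^f)$ there are characters with two components of the same dimension. So the definition of the unipotent support by non-vanishing, used in the introduction of \cite{AA}, does not always single out a class.

Section~\ref{sec:rec} collects the known results that we use. Section~\ref{sec:cl} treats the classical groups by an exchange argument on symbols, in the spirit of \cite[\S3]{AA}. Section~\ref{sec:ex} treats the exceptional groups, using published tables. The results for character sheaves and for characters are deduced in Sections~\ref{sec:cs} and~\ref{sec:ch}.

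We write $\orb\le\orb'$ for $\orb\subset\overline{\orb'}$. For $u\in\orb$, the component group of the centraliser of $u$ is $A(u)$, and $d(\orb)$ is the dimension of the Springer fibre of $u$. The Weyl group is $W$ and the unipotent variety is $\Gu$. Numbers in references to \cite{AA} are those of the first arXiv version.

\section{Recollections on unipotent classes and character sheaves}\label{sec:rec}

Until the end of Section~\ref{sec:cs}, the centre $Z(G)$ is connected and $G/Z(G)$ is simple.

\subsection{Blocks and induction}

The generalised Springer correspondence \cite{L2} divides the pairs $(\orb,\pi)$, with $\pi\in\Irr A(u)$, into blocks. A block is attached to a Levi subgroup $L$ with a cuspidal pair, and is in bijection with $\Irr W_L^G$, where $W^G_L=N_G(L)/L$. The trivial representation corresponds to the class induced from the cuspidal one. The block is \emph{principal} if $L$ is a torus. The \emph{support} of $E\in\Irr W_L^G$ is the class of its pair.

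Let $M\supset L$ be a Levi subgroup. We use the following facts from \cite{LS1} and \cite[Theorem~8.3]{L2}.
\begin{itemize}
\item[(I1)] Induction of classes from $M$ to $G$ preserves $d$ and is strictly increasing. On Springer representations it is truncated induction $j$.
\item[(I2)] Let $E\in\Irr W_L^M$ correspond to $(\orb,\pi)$. The constituents of $\Ind_{W_L^M}^{W_L^G}E$ have supports $\le\Ind_M^G\orb$. For $u\in\Ind_M^G\orb$ there is a subgroup $H\subset A(u)$, independent of $\pi$, which surjects onto the component group of $\orb$ in $M$. The pair $(\Ind_M^G\orb,\pi')$ occurs with multiplicity $\langle\pi',\Ind_H^{A(u)}\pi\rangle$.
\end{itemize}

\subsection{Families}

Let $s$ be a semisimple element of the dual group, $W_s$ the Weyl group of its centraliser, and $\bc$ a two-sided cell of $W_s$ with special representation $E_\bc$. Let $\orb_{s,\bc}$ be the support of $j_{W_s}^WE_\bc$. The family $\Gh_{s,\bc}$ of character sheaves is labelled by the set $\M(\G_\bc)$ of conjugacy classes of pairs $(g,\tau)$, where $g$ lies in a finite group $\G_\bc$ and $\tau\in\Irr C(g)$ \cite{L3}. Lusztig's pairing is
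\begin{equation}\label{eq:pair}
\{(h,\psi),(g,\tau)\}=\frac1{|C(h)|}\sum_{g'\in C(h),\ g'\sim g}\psi(g')\,\overline{\tau_{g'}(h)},
\end{equation}
where $\tau_{g'}$ is $\tau$ transported to $C(g')$. Put $n_{(h,\psi)}=|C(h)|/\psi(1)$.

A sheaf $A\in\Gh_{s,\bc}$ with $A|_{\Gu}\ne0$ is attached to a block and to an irreducible representation $E$ of a subgroup $W_{L,s}\subset W_L^G$. Up to shifts,
\begin{equation}\label{eq:res}
A|_{\Gu}\simeq\bigoplus_{E'\in\Irr W_L^G}\mathrm{IC}(E')^{\oplus\langle E',\,\Ind_{W_{L,s}}^{W_L^G}E\rangle},
\end{equation}
where $\mathrm{IC}(E')$ is the intersection complex of the pair of $E'$ \cite[2.6]{L4}. This holds for every $p$, because twisting the cuspidal sheaf by a Kummer local system does not change the induced complex on $\Gu$. We say that these pairs \emph{occur} in $A$.

Suppose that $p$ is bad. Then all cuspidal pairs on Levi subgroups of $G$ are unipotent character sheaves \cite{L3,DLM}, and $W_{L,s}=N_{W_s}(W_L)/W_L$. The label of $A$ is that of the unipotent character with Harish-Chandra parameter $(L,E)$ in a split group with Weyl group $W_s$ \cite{Sh1}; see also \cite[1.6]{Sh2} and \cite[\S3]{H1}. Moreover, $W_s$ has at most one irreducible factor not of type $A$.

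The irreducible characters of $G^F$ are partitioned into sets $\mathcal E_{s,\bc}$ indexed by the $F$-stable families. For $\rho\in\mathcal E_{s,\bc}$ one has $\orb_\rho=\orb_{s,\bc}$ \cite[Theorem~3.7]{GM}. Shoji's theorem \cite{Sh1}, which by \cite{L6} holds for every $p$, gives
\begin{equation}\label{eq:shoji}
\rho=\sum_{A}c_A\,\chi_A ,
\end{equation}
where $A$ runs over the $F$-stable members of $\Gh_{s,\bc}$ and $\chi_A$ is the normalised characteristic function. If $p$ is bad, every member is $F$-stable, and there is $y\in\M(\G_\bc)$ with
\begin{equation}\label{eq:coef}
n_\rho=n_y,\qquad |c_A|=|\{y,x\}|\quad\text{for $A$ of label $x$}.
\end{equation}
This includes twisted groups \cite[Chapter~4]{L1}.

\subsection{The principal block}

We need \cite[Proposition~3.3]{AA} for the Springer correspondence in bad characteristic, and obtain it by a standard specialisation argument. Let $C$ be a unipotent class of the group of the same type in characteristic $0$. Let $E_C$ be its Springer representation, and let $C^{(p)}$ be the support of $E_C$ in $G$.

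\begin{lem}\label{lem:spec}
If $E\in\Irr W$ has support $\le C$ in characteristic $0$, then it has support $\le C^{(p)}$ in $G$.
\end{lem}

\begin{proof}
Let $\mathbf G\supset\mathbf B\supset\mathbf U$ be the split group over the Witt vectors of $\bar{\mathbb F}_q$, a Borel subgroup and its unipotent radical. The direct image $K$ of the constant sheaf under $\mathbf G\times^{\mathbf B}\mathbf B\to\mathbf G$ is universally locally acyclic (ULA), and is perverse on the fibres after a shift. Restriction to the generic fibre is fully faithful on such complexes \cite[Theorem~1.10]{HS}, so the action of $W$ extends to $K$. It induces the usual action on the special fibre, as one sees on regular semisimple elements. Over the unipotent subscheme, $K$ is a proper direct image from the smooth scheme $\mathbf G\times^{\mathbf B}\mathbf U$. Its $E$-isotypic summand is therefore ULA there. Hence the support of $E$ in $G$ lies in the closure of $C$ in $\mathbf G$.

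Let $\mathbf P$ be the parabolic subgroup given by the weighted Dynkin diagram of $C$, and let $\mathbf U_2$ be generated by the root subgroups of weight $\ge2$. The closure of $C$ lies in the image of the proper map $\mathbf G\times^{\mathbf P}\mathbf U_2\to\mathbf G$, whose source has irreducible fibres of dimension $\dim C$. So the special fibre of this image is the closure of a class $C'$ with $\dim C'\le\dim C$. It contains the supports of $E$ and of $E_C$.

A representation with support $\orb$ does not occur in the cohomology of the flag variety below degree $2d(\orb)$, while $E_C$ occurs in degree $2d(C)$. Thus $\dim C^{(p)}\ge\dim C$, and $C^{(p)}=C'$.
\end{proof}

\begin{cor}\label{cor:princ}
Every pair of the principal block that occurs in a member of $\Gh_{s,\bc}$ has class $\le\orb_{s,\bc}$.
\end{cor}

\begin{proof}
Define $C$ by $E_C=j_{W_s}^WE_\bc$. By \cite[Proposition~3.3]{AA}, for $E$ in $\bc$ the constituents of $\Ind_{W_s}^WE$ have supports $\le C$ in characteristic $0$. Apply Lemma~\ref{lem:spec} and~\eqref{eq:res}.
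\end{proof}

\section{Symbols in characteristic 2}\label{sec:cl}

Here $p=2$ and $G$ has type $B_n$, $C_n$ or $D_n$; a bijective isogeny identifies the first two cases. We begin with $s=1$. The unipotent character sheaves then correspond bijectively to the pairs $(\orb,\pi)$.

Call $\kappa\ge0$ \emph{admissible} if it is odd (types $B$, $C$) or divisible by $4$ (type $D$), and let $\kappa_0$ be the least admissible integer. The blocks are indexed by the admissible $\kappa$ with $\lfloor\kappa^2/4\rfloor\le n$. The block $\kappa$ consists of the bipartitions $(\alpha,\beta)$ of $n-\lfloor\kappa^2/4\rfloor$, with the usual conventions for $\kappa=0$. For $i\ge1$ put
\[
X_i=\alpha_i-i+\kappa/2,\qquad Y_i=\beta_i-i-\kappa/2 .
\]
Let $Z=(z_1\ge z_2\ge\cdots)$ be the multiset $X\cup Y$, and let $\Lambda$ be the decreasing rearrangement of the numbers
\[
X_i-3i+\kappa/2=\alpha_i-4i+\kappa,\qquad Y_i-3i-\kappa/2=\beta_i-4i-\kappa .
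\]
Up to translation, $(X,Y)$ is the symbol of \cite{L1}, and the last two sequences are the rows of the symbol of \cite{LS2}. Both are read from the top and prolonged indefinitely by the shift operation. The defect $e$ of \cite{LS2} satisfies $\kappa=|2e-1|$ in type $C$ and $\kappa=2e$ in type $D$. The row carrying $\alpha$ is fixed by our normalisation of the trivial representation.

Let $m$ be the number of \emph{singles}, that is, entries occurring once in $Z$. The row $X$ contains $\kappa$ more singles than $Y$. If $m\le2$, the family has one member and $\G_\bc=1$. Suppose that $m\ge3$. We use two known facts.
\begin{itemize}
\item[(C1)] The family consists of all the ways of distributing the singles of $Z$ between $X$ and $Y$ with admissible defect $\kappa\le m$. The group $\G_\bc$ is a nontrivial elementary abelian $2$-group, so no value of \eqref{eq:pair} is zero \cite[Chapter~4]{L1}.
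\item[(C2)] The sequence $\Lambda$ determines the class. If $\sigma_k$ is the sum of its first $k$ terms, then $\orb\le\orb'$ if and only if $\sigma_k(\orb)\le\sigma_k(\orb')$ for all $k$ \cite{LS2}, \cite[3.1]{X}. The two classes of a degenerate symbol are the only exception, and do not arise for these families.
\end{itemize}

\begin{defn}
Let $\kappa\le m$ be admissible and put $r=\lfloor\kappa/3\rfloor$. Number the singles in decreasing order. Place those numbered $r+2,r+4,\dots,r+m-\kappa$ in $Y$ and the others in $X$. We write $\orb_\kappa$ for the class of this member of the family.
\end{defn}

For $\kappa=\kappa_0$ this member is the special symbol, so $\orb_{\kappa_0}=\orb_{1,\bc}$.

\begin{prop}\label{prop:symb}
Let $m\ge3$.
\begin{enumerate}
\item Every member of defect $\kappa$ has class $\le\orb_\kappa$.
\item One has $\sigma_1(\orb_\kappa)=z_1-3+\kappa/2$. Hence $\orb_\kappa\not\le\orb_{\kappa'}$ for $\kappa>\kappa'$.
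\item Let $m\in\{3,4\}$. Then $\orb_{\kappa_0}<\orb_m$ if $Z$ has no gap below its smallest single, and otherwise these classes are incomparable.
\item For $n\le4$ (types $B$, $C$) or $n\le7$ (type $D$), one always has $m\le4$ and $\orb_{\kappa_0}<\orb_m$. For each larger $n$, some family has $m\le 4$ and these two classes incomparable.
\item If the singles are $z_1,\dots,z_m$ and $z_m-z_{m+1}\ge4m$, then the $\orb_\kappa$ are pairwise incomparable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Encode a member by the word whose $i$th letter is $+$ or $-$ according as the $i$th single lies in $X$ or in $Y$. Take consecutive singles $z>z'$ of opposite signs, and let $\delta$ be the sum of the preceding signs. Let $z=w_0>w_1>\dots>w_{l+1}=z'$ be the distinct entries of $Z$ from $z$ to $z'$. If $X$ and $Y$ have $i$ and $j$ entries greater than $z$, then $i-j=\delta$ and
\[
\{X_{i+k+1},Y_{j+k+1}\}=\{w_k,w_{k+1}\}\qquad(0\le k\le l).
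\]
For every $k$ the larger element is in $X$ if the two signs are $+-$, and in $Y$ if they are $-+$. In forming $\Lambda$, these two positions receive shifts that differ by $\kappa-3\delta$. Moving two terms apart while keeping their sum decreases no partial sum of $\Lambda$. So the class can only increase if we replace $-+$ by $+-$ when $\delta\le r$, or $+-$ by $-+$ when $\delta\ge r+1$.

Each such move brings one partial sum of the word closer to $r+\frac12$, so the process stops. In a final word, consider a maximal run of minus signs, taking the partial sum from $a$ down to $b$. Either it is preceded by $+$, and then $a\le r+1$, or it is initial and $a=0$. Either it is followed by $+$, and then $b\ge r$, or it is final and $b=\kappa\ge r$. Hence $a=r+1$ and $b=r$. The word is therefore $(+)^r(+-)^{(m-\kappa)/2}(+)^{\kappa-r}$, which defines $\orb_\kappa$.

(2) For this member $X_1=z_1$.

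(3) Put $\gamma_\kappa(\delta)=\delta(2\kappa-3\delta)/4$. Since both rows of $\Lambda$ decrease,
\begin{equation}\label{eq:max}
\sigma_k+\tfrac34k(k+2)=\max_{i+j=k}\bigl(X_1+\dots+X_i+Y_1+\dots+Y_j+\gamma_\kappa(i-j)\bigr).
\end{equation}
The rows of the special symbol interlace. For $\orb_{\kappa_0}$ the maximum is thus $z_1+\dots+z_k+\epsilon_k$, where $\epsilon_k=0$ for even $k$ and $\epsilon_k=\gamma_{\kappa_0}(1)$ for odd $k$. The relevant values are
\[
\begin{array}{lll}
m=3:&\gamma_1(1)=-\frac14,&(\gamma_3(0),\dots,\gamma_3(3))=(0,\frac34,0,-\frac94),\\[3pt]
m=4:&\gamma_0(1)=-\frac34,&(\gamma_4(0),\dots,\gamma_4(4))=(0,\frac54,1,-\frac34,-4).
\end{array}
\]
So $\gamma_m(\delta)\ge\epsilon_k$ whenever $0\le\delta\le m-1$ and $\delta\equiv k\pmod 2$.

For $\orb_m$ all the singles lie in $X$. Suppose that $v$ of them are among $z_1,\dots,z_k$. The sum $z_1+\dots+z_k$ is attained in \eqref{eq:max} with $i-j=v$ if $z_k>z_{k+1}$, and with both of $i-j=v\pm1$ otherwise. Thus $\sigma_k(\orb_m)\ge\sigma_k(\orb_{\kappa_0})$, except possibly when $v=m$ and $z_k>z_{k+1}$.

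In that case $i-j=m$ does not suffice, because $\gamma_m(m)<\epsilon_k$. Every other choice loses at least $z_k-z_{k+1}$ from the sum. The choice $i-j=m-2$ loses exactly this much, and it maximises $\gamma_m$ in its parity class, with value $\epsilon_k+1$. So the inequality holds if and only if $z_k-z_{k+1}=1$. Together with (2), this proves (3).

(4) Putting all the singles in $X$ gives a bipartition $(\alpha,\beta)$ of $n-\lfloor m^2/4\rfloor$. So $m\le4$ in the stated ranks. A gap below the smallest single forces $\alpha$ to have at least $m$ parts, whence $n\ge\lfloor m^2/4\rfloor+m$. This bound is $5$ for $m=3$ and $8$ for $m=4$. Conversely, $((n-4,1,1),\varnothing)$ with $\kappa=3$ and $((n-7,1,1,1),\varnothing)$ with $\kappa=4$ have $m=\kappa$ and such a gap.

(5) The $m$ largest terms of $\Lambda$ come from the singles. Hence $\sigma_m(\orb_\kappa)$ is a constant plus $\gamma_\kappa(\kappa)=-\kappa^2/4$. It decreases strictly with $\kappa$, while $\sigma_1$ increases strictly.
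\end{proof}

Now let $s$ be arbitrary. Since $p=2$, the group $W_s$ is the Weyl group of a Levi subgroup $M$. It is the product of a group $W_0$ of the same type as $W$ and of symmetric groups. Write $\bc=\bc_0\boxtimes\lambda$ accordingly, and let $m$ refer to $\bc_0$. For $m\ge3$ and admissible $\kappa\le m$, put
\[
\orb_{s,\bc,\kappa}=\Ind_M^G(\orb_\kappa\times\orb_\lambda),
\]
where $\orb_\lambda$ is the class of $\lambda$ in the factors of type $A$. By (I1), $\orb_{s,\bc,\kappa_0}=\orb_{s,\bc}$. For $m\le2$ we take this equality as the definition, and only $\kappa_0$ is allowed.

\begin{cor}\label{cor:cl}
Let $m\ge3$. Among the classes of the pairs of block $\kappa$ occurring in $\Gh_{s,\bc}$, the class $\orb_{s,\bc,\kappa}$ is the greatest. Each such pair on this class occurs exactly once in the whole family. If $\kappa>\kappa_0$, then $\orb_{s,\bc,\kappa}\not\le\orb_{s,\bc}$.
\end{cor}

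\begin{proof}
The first assertion follows from \eqref{eq:res}, (I1), (I2) and Proposition~\ref{prop:symb}(1). Only members supported on $\orb_\kappa\times\orb_\lambda$ contribute to the greatest class, and they carry distinct $\pi$. The groups $A(u)$ are abelian \cite{LS2}. So the representations $\Ind_H^{A(u)}\pi$ in (I2) are multiplicity free and pairwise disjoint. This gives the second assertion.

Let $l$ be the sum of the largest parts of the partitions in $\lambda$. By the Littlewood--Richardson rule, every constituent $(\alpha',\beta')$ of the representation induced from $(\alpha,\beta)\boxtimes\lambda$ has $\alpha'_1\le\alpha_1+l$ and $\beta'_1\le\beta_1+l$. One of them has $\alpha_1'=\alpha_1+l$. Hence $\sigma_1(\orb_{s,\bc,\kappa})=\sigma_1(\orb_\kappa)+l$, and Proposition~\ref{prop:symb}(2) gives the last assertion.
\end{proof}

\section{Non-principal blocks of the exceptional groups}\label{sec:ex}

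Here $G$ is exceptional and $p$ is bad. In types $G_2$, $F_4$ and $E_8$, the cuspidal sheaf with label $(1,\sgn)$ is supported on the closure of the class $\orb_{1,\bc}$ of its own family. Any other sheaf in which a non-principal pair occurs will be called \emph{extra}.

\begin{prop}\label{prop:ex}
Every extra sheaf in $\Gh_{s,\bc}$ has a label $(g,\tau)$ in which $p$ divides the order of $g$. If $p$ divides $|\G_\bc|$, there is a nonempty set $\X$ of extra sheaves in $\Gh_{s,\bc}$ with the following properties.
\begin{enumerate}
\item For $A\in\X$, the support of $A|_{\Gu}$ is the closure of a class $\orb_A>\orb_{s,\bc}$. Some pair on $\orb_A$ occurs once in $A$ and in no other member of the family.
\item The $\orb_A$ form a chain. Any other extra sheaf vanishes on $\Gu$ outside the closure of the least of them.
\item If $p\mid n_y$, then $\{y,x\}\ne0$ for the label $x$ of some member of $\X$.
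\end{enumerate}
\end{prop}

We first record the data for $s=1$. They are obtained by combining the generalised Springer correspondence (\cite{Sp2}, reproduced with the groups $A(u)$ in \cite[2.4--2.8]{L7}) with the lists of families \cite[13.8--13.9]{Ca} and the labels of the cuspidal sheaves \cite{DLM}. Closure relations are those of \cite[Chapter~IV]{Sp1}. The class $C^{(p)}$ bears the name of $C$; any other class is denoted by its Springer representation in brackets. We write $g_i$ for an $i$-cycle and $g_2'$ for a double transposition.

There is no extra sheaf if $p\nmid|\G_\bc|$. Suppose that $\G_\bc$ is $\Sy_2$ or $\Sy_3$, and that $p\mid|\G_\bc|$. Then there are one or two extra sheaves. They lie in distinct blocks, have labels $(g_p,\tau)$, and have the same class $\orb_A$. Table~\ref{tab:small} lists all these families in the form $\orb_{1,\bc}<\orb_A$. The remaining families are in Table~\ref{tab:big}, where the characters $\tau$ in the labels of $\X$ are all linear. All extra sheaves in both tables have $p$-singular $g$.

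\begin{table}[ht]
\small
\begin{tabular}{|l|l|p{0.76\textwidth}|}
\hline
$G$&$p$&$\orb_{1,\bc}<\orb_A$\\ \hline
$G_2$&$2,3$&$G_2(a_1)<G_2$\\ \hline
$F_4$&$2$&$F_4(a_1)<F_4$;\ \ $\tilde A_1<[4_8]$\\ \hline
$E_6$&$2$&$E_6(a_3)<E_6$;\ \ $D_4(a_1)<D_5$;\ \ $A_2<D_4$\\
&$3$&$D_4(a_1)<E_6$\\ \hline
$E_7$&$2$&$E_7(a_3)<E_7$;\ \ $E_6(a_1)<E_7(a_1)$;\ \ $E_7(a_5)<E_7(a_2)$;\ \ $E_6(a_3)<E_6$;\ \ $D_5(a_1)<D_6$;\ \ $A_4{+}A_1<E_7$;\ \ $A_4<D_6(a_1)$;\ \ $D_4(a_1){+}A_1<D_5{+}A_1$;\ \ $D_4(a_1)<D_5$;\ \ $A_2{+}A_1<D_4{+}A_1$;\ \ $A_2<D_4$\\
&$3$&$E_7(a_5)<E_7$;\ \ $D_4(a_1)<E_6$\\ \hline
$E_8$&$2$&$E_8(a_3)<E_8$;\ \ $E_8(a_4)<E_8(a_1)$;\ \ $E_8(a_5)<E_8(a_3)$;\ \ $E_8(b_5)<E_8(a_2)$;\ \ $E_8(a_6)<E_8(a_3)$;\ \ $E_7(a_3)<E_7$;\ \ $E_8(b_6)<E_8(b_4)$;\ \ $E_6(a_1){+}A_1<E_8$;\ \ $D_7(a_2)<D_7$;\ \ $E_6(a_1)<E_7(a_1)$;\ \ $D_6(a_1)<E_8(a_5)$;\ \ $E_6(a_3)<E_6$;\ \ $A_4{+}2A_1<D_6(a_1)$;\ \ $D_5(a_1)<D_6$;\ \ $A_4{+}A_1<E_7$;\ \ $D_4(a_1){+}A_2<[840_{14}]$;\ \ $A_4<D_6(a_1)$;\ \ $D_4(a_1){+}A_1<D_5{+}A_1$;\ \ $D_4(a_1)<D_5$;\ \ $2A_2<[168_{24}]$;\ \ $A_2{+}A_1<D_4{+}A_1$;\ \ $A_2<D_4$\\
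&$3$&$E_8(b_5)<E_8$;\ \ $E_8(a_6)<E_8(a_1)$;\ \ $D_4(a_1){+}A_1<E_6{+}A_1$;\ \ $D_4(a_1)<E_6$\\ \hline
\end{tabular}
\caption{The families with group $\Sy_2$ or $\Sy_3$.}\label{tab:small}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{|l|l|p{0.42\textwidth}|p{0.33\textwidth}|}
\hline
$G$&$p$&cuspidal extra sheaves $\X$ ($g$: class)&classes of the other extra sheaves\\ \hline
$F_4$&$2$&$g_2'$: $F_4(a_2)$;\ \ $g_2$: $F_4(a_1)$;\ \ $g_4$: $F_4$&$B_3$, $C_3$, $F_4(a_2)$\\
&$3$&$g_3$: $F_4$&none\\ \hline
$E_8$&$2$&$g_2$: $E_8(b_5)$;\ \ $g_2'$: $E_8(a_5)$;\ \ $g_4$: $E_8(a_1)$&$[1050_{10}]$, $E_6{+}A_1$, $E_7(a_2)$, $E_8(b_5)$\\
&$3$&$g_3$: $E_8(a_3)$&$E_7$, $E_8(a_3)$\\
&$5$&$g_5$: $E_8$&none\\ \hline
\end{tabular}
\caption{The families of $F_4(a_3)$ and $E_8(a_7)$, with groups $\Sy_4$ and $\Sy_5$.}\label{tab:big}
\end{table}

The proof of the proposition requires two lemmas.

\begin{lem}\label{lem:fourier}
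Let $\G=\Sy_r$ with $r\le5$, and let $y=(h,\psi)\in\M(\G)$. The characters $\tau$ and $\tau'$ in \textup{(2)} and \textup{(3)} are arbitrary linear characters.
\begin{enumerate}
\item If $p\nmid n_y$, then $\{y,(g,\tau)\}=0$ for every label with $p$-singular $g$.
\item If $p\mid n_y$ and $p^2\nmid r!$, then $\{y,(g_p,\tau)\}\ne0$.
\item If $n_y$ is even and $r\in\{4,5\}$, then either $\{y,(g_2',\tau')\}\ne0$, or $r=5$ and $\{y,(g_2,\tau)\}\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The character $\psi$ has $p$-defect zero in $C(h)$, so it vanishes on $p$-singular elements. Apply \eqref{eq:pair}.

(2) Here $p\nmid\psi(1)$, and the number of $p$-cycles in $C(h)$ is $\equiv-1\pmod p$ by Sylow's theorem. The character $\tau$ is the product of a character of $p$-power order and the restriction of some $\eta\in\{1,\sgn\}$. Modulo a prime above $p$, the sum in \eqref{eq:pair} is therefore $-\psi(1)\eta(h)\ne0$.

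(3) Suppose that $\psi(1)$ is odd. Then the terms of both sums are odd integers. If $h$ is a $2$-element, $C(h)$ contains $1$, $3$ or $15$ double transpositions. Otherwise $r=5$, $h$ has order $3$ or $6$, and $C(h)$ contains exactly one transposition. So one of the sums is odd.

Suppose that $\psi(1)$ is even. If $h=1$, then $\psi(g_2')=\pm2$ in degrees $2$ and $6$, and $\psi(g_2)=\pm2$ in degree $4$. Otherwise $\psi(1)=2$, and either $h=g_2'$, or $r=5$ and $h=g_2$. Then $\psi$ vanishes on all conjugates of $h$ in $C(h)$ other than $h$, so the sum with $g=h$ has exactly one nonzero term.
\end{proof}

For $p=2$, $G=E_8$ and $L=D_4$, write $W_L^G=\langle s_1,s_6,s_7,s_8\rangle$. It has type $F_4$, and the generators are named after the nodes of $E_8$ outside $D_4$. Let $M$ be a Levi subgroup of type $D_4$, $D_5$ or $E_6$ times a factor of type $A$. Then $W_L^M$ is a product of two symmetric groups, and the tables give
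\begin{equation}\label{eq:d}
d(\text{support of }\mu\boxtimes\lambda)=2n(\mu)+n(\lambda),\qquad n(\mu)=\textstyle\sum_i(i-1)\mu_i .
\end{equation}

\begin{lem}\label{lem:one}
In \textup{(I2)}, suppose that $L$ is not a torus. Then some pair on $\Ind_M^G\orb$ occurs with multiplicity one.
\end{lem}

\begin{proof}
We may assume that $M\ne G$. Suppose that $W_L^G$ has rank at most $2$. If $M=L$, take the trivial representation. Otherwise we induce from a reflection subgroup of order $2$ to a dihedral group, and the result is multiplicity free.

In the remaining cases $p=2$, $L=D_4$, and $G$ is $E_7$ or $E_8$. For the classes of this block, $A(u)$ is abelian, or $\Sy_3\times\mathbb Z/2$, or dihedral of order $8$ \cite[2.7--2.8]{L7}. In the abelian case (I2) suffices. In the second case, a constituent of $\Ind_H^{A(u)}\pi$ of multiplicity two would be two-dimensional, with $H$ acting by scalars. Then $H$ is central, and there is also a linear constituent, of multiplicity one.

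The dihedral group occurs only for $E_8(a_5)$, where $d=6$. The only representation of the block on this class is $E'=V\otimes V_2$. Here $V$ is the reflection representation of $W_L^G$, and $V_2$ is the two-dimensional irreducible representation on which $s_7$ and $s_8$ act trivially. The restrictions of $E'$ to $\langle s_1,s_6,s_7\rangle$ and $\langle s_6,s_7,s_8\rangle$ are
\[
(2;1)+(11;1)+(21;\varnothing)\quad\text{and}\quad(2;1)+(1;2)+(3;\varnothing)+(\varnothing;3),
\]
and both are multiplicity free. For $W_L^M=\langle s_6,s_7\rangle$, the condition $d(\orb)=6$ forces $E=\sgn$, which does not occur in $E'$. For the other $M$, formula \eqref{eq:d} forces $W_L^M$ to contain $\langle s_1,s_6\rangle$, acting on $E$ by the sign. This sign representation occurs once in $E'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
For $s=1$, let $\X$ be as in Table~\ref{tab:big}, or the set of all extra sheaves for a family in Table~\ref{tab:small}. Distinct unipotent sheaves give distinct pairs. So the tables give (1) and (2), and Lemma~\ref{lem:fourier} gives (3).

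Now let $W_s\ne W$. There is no extra sheaf, and $p\nmid|\G_\bc|$, unless $p=2$ and $W_s$ has a parabolic subgroup of type $B_2$ or $D_4$, or $p=3$ and it has one of type $E_6$. The order of $s$ is prime to $p$. The extended Dynkin diagrams therefore leave three cases: $W_s$ is parabolic; or $G=E_8$, $p=3$ and $W_s=E_7\times A_1$; or $G=E_8$, $p=2$ and $W_s=E_6\times A_2$.

In each case the factor of $W_s$ not of type $A$ is $E_6$, $E_7$, $B_n$ with $n\le3$, or $D_n$ with $n\le7$. We apply Table~\ref{tab:small} or Proposition~\ref{prop:symb}(4) to this factor. Extra sheaves exist exactly when $p\mid|\G_\bc|$. They lie in distinct blocks and have labels $(g_p,\tau)$. Let $\X$ consist of all of them. Then (3) follows from Lemma~\ref{lem:fourier}(2). It remains to prove (1), with a class $\orb_A$ common to all members of $\X$.

\emph{$W_s$ parabolic.} Let $M$ be the corresponding Levi subgroup. In $M$ the extra sheaves have a common class, which lies strictly above the special class of the family. Induce, and use \eqref{eq:res}, (I1), (I2) and Lemma~\ref{lem:one}.

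\emph{$W_s=E_7\times A_1$.} Here $L=E_6$, the group $W_L^G$ has type $G_2$, and $W_{L,s}$ has type $A_1\times\tilde A_1$. The induced representation in \eqref{eq:res} is the sum of a linear and a two-dimensional representation. Both blocks have the same supports, which form the chain
\[
E_6<E_6{+}A_1<E_7<E_8(a_3)<E_8(a_1)<E_8 .
\]
The two-dimensional representations lie on $E_7$ and $E_8(a_3)$. So $\orb_A$ exists, the multiplicity is one, and $\orb_A\ge E_7$. On the other hand $d(\orb_{s,\bc})\ge7$, and every class with $d\ge7$ lies strictly below $E_7$.

\emph{$W_s=E_6\times A_2$.} There is one extra sheaf, given by a representation $E=\mu\boxtimes\lambda$ of $W_{L,s}=\Sy_3\times\Sy_3$. Put $\delta(E)=2n(\mu)+n(\lambda)$. We prove (1), with $d(\orb_A)=\delta(E)$, by descending induction on $\delta(E)$.

For $E=\sgn$ the induced representation has degree $32$. In the notation of \cite{L7} it is
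\[
\chi_{1,4}+\chi_{9,4}+\chi_{8,2}+\chi_{8,4}+\chi_{6,1},
\]
with supports $D_4$, $D_6(a_1)$, $D_5{+}A_1$, $E_6$ and $E_6{+}A_1$. The last class has $d=9$ and lies above the others. Also $d(\orb_{s,\bc})=15+3=18$, and both classes with $d=18$ lie below $E_8(a_7)<E_6{+}A_1$.

Any other $E$ is the truncated induction of the sign of a proper Young subgroup of $W_{L,s}$. This subgroup is $W_L^M$ for a Levi subgroup $M$ as in \eqref{eq:d}, and
\[
\Ind_{W_L^M}^{W_{L,s}}\sgn=E+\sum_iE_i\qquad\text{with }\delta(E_i)>\delta(E).
\]
Let $\orb$ be the support of $\sgn$ in $M$, so that $d(\orb)=\delta(E)$. By the induction hypothesis, the $E_i$ contribute nothing on $\Ind_M^G\orb$. Thus (I2) and Lemma~\ref{lem:one} give $\orb_A=\Ind_M^G\orb$ and a pair of multiplicity one.

Finally, let $\bc'$ be the cell of the sheaf of $M$ attached to $\sgn$. On the factor $D_4$, $D_5$ or $E_6$, its special class has $d=3$, $7$ or $15$. These values determine the special representations of $W(E_6)$ concerned, so $E_\bc=j(E_{\bc'})$. By (I1), $\orb_{s,\bc}=\Ind_M^G\orb_{1,\bc'}<\Ind_M^G\orb$.
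\end{proof}

\section{Application to character sheaves}\label{sec:cs}

Let $\Su_{s,\bc}$ be the union of the supports of the complexes $A|_{\Gu}$ for $A\in\Gh_{s,\bc}$.

\begin{thm}\label{thm:cs}
For every $p$, one has $\Su_{s,\bc}=\overline{\orb_{s,\bc}}$ if and only if $p\nmid|\G_\bc|$. If $p=2$ and $G$ has type $B$, $C$ or $D$, then $\Su_{s,\bc}=\bigcup_\kappa\overline{\orb_{s,\bc,\kappa}}$. In all other cases $\Su_{s,\bc}$ is irreducible.
\end{thm}

\begin{proof}
The sheaf attached to $E_\bc$ is nonzero on $\orb_{s,\bc}$. If $p$ is good, then $p\nmid|\G_\bc|$, and $\Su_{s,\bc}\subset\overline{\orb_{s,\bc}}$ is the theorem of Achar and Aubert \cite[Proposition~5.4]{AA}. If $p$ is bad, combine Corollary~\ref{cor:princ} with Corollary~\ref{cor:cl} or Proposition~\ref{prop:ex}.
\end{proof}

\begin{remark}
The support of a single sheaf on $\Gu$ can be reducible even for good $p$. Take $G=\mathrm{PSp}_8$, $W_s=D_4$ and $E=\{2;11\}$. The induced representation is $(2;11)+(11;2)$, and its supports $(4,2,1,1)$ and $(3,3,2)$ are incomparable. Theorem~5.2 of the first arXiv version of \cite{AA} therefore needs a qualification. We use only the bound by $\orb_{s,\bc}$.
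\end{remark}

The following standard argument reaches some elements that are not unipotent.

\begin{lem}\label{lem:mixed}
Let $g=tu$ be a Jordan decomposition such that $M=C_G(t)^\circ$ is a Levi subgroup. If a character sheaf $A$ is nonzero at $g$, then $u$ lies in the support of $A|_{\Gu}$.
\end{lem}

\begin{proof}
Let $MU$ be a parabolic subgroup. The coset $gU$ is a single $U$-conjugacy class, so the parabolic restriction of $A$ to $M$ is nonzero at $g$. This restriction is a direct sum of character sheaves \cite[6.9]{L3}. Each of them has isomorphic stalks at $tu$ and at $u$, because $t$ lies in the connected group $Z(M)$. Hence $A$ is nonzero at some point of $uU$. That point is unipotent, and $u$ lies in the closure of its class.
\end{proof}

\section{Application to characters}\label{sec:ch}

We no longer assume that $G/Z(G)$ is simple. The integer $n_\rho\,\rho(1)$ is $q^{d(\orb_\rho)}$ times an integer prime to $p$ \cite[4.26]{L1}, \cite{GM}. So $p\nmid n_\rho$ if and only if $q^{d(\orb_\rho)}$ divides $\rho(1)$.

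\begin{thm}\label{thm:main}
Let $G$ have connected centre, let $p$ be arbitrary, and let $\rho$ be an irreducible character of $G^F$.
\begin{enumerate}
\item $\Su(\rho)=\overline{\orb_\rho}$ if and only if $p\nmid n_\rho$.
\item $\Su(\rho)$ is the closure of a single class, unless $p=2$ and $G$ has a simple factor of type $B_n$ or $C_n$ with $n\ge5$, or $D_n$ with $n\ge8$.
\item Each group excluded in \textup{(2)} has a unipotent character for which $\Su(\rho)$ is reducible. The number of components is unbounded as the rank grows.
\item Let $G/Z(G)$ be simple, let $\rho\in\mathcal E_{s,\bc}$, and suppose that $p\mid n_\rho$. If $G$ is classical, then $\Su(\rho)=\bigcup_\kappa\overline{\orb_{s,\bc,\kappa}}$. If $G$ is exceptional, then $\Su(\rho)$ is the closure of the greatest $\orb_A$ with $A\in\X$ and $c_A\ne0$.
\end{enumerate}
\end{thm}

The one remaining point is to rule out cancellation in \eqref{eq:shoji}.

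\begin{lem}\label{lem:cancel}
Let $G/Z(G)$ be simple and $p$ bad. Let $\orb$ be maximal among the unipotent classes on which some $A$ with $c_A\ne0$ is nonzero. Suppose that a non-principal pair $(\orb,\pi)$ occurs exactly once in the sum of these sheaves. Then $\rho$ is nonzero on $\orb^F$.
\end{lem}

\begin{proof}
The block of $(\orb,\pi)$ is $F$-stable, since the sheaf in which the pair occurs is. The action of $F$ on $W_L^G$ is trivial, except possibly in type $E_6$, where $W_L^G=\Sy_3$. So $F$ fixes every element of $\Irr W_L^G$, and the pair is $F$-stable.

By maximality and \eqref{eq:res}, only the pairs with class $\orb$ contribute to $\rho|_{\orb^F}$. The characteristic functions of the $F$-stable ones are linearly independent \cite[24.2]{L3}. The coefficient of $(\orb,\pi)$ is, up to sign, a nonzero $c_A$ times the trace of Frobenius on a one-dimensional multiplicity space. It is therefore nonzero.
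\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $G/Z(G)$ is simple. We always have $\orb_\rho\subset\Su(\rho)$. By \eqref{eq:shoji}, $\Su(\rho)$ is contained in the union $\Su'$ of the supports on $\Gu$ of the sheaves with $c_A\ne0$. We show that $\Su(\rho)=\Su'$ and identify this set.

If $p\nmid|\G_\bc|$, then $p\nmid n_\rho$, and $\Su'=\overline{\orb_\rho}$ by Theorem~\ref{thm:cs}. This covers good $p$. From now on let $p\mid|\G_\bc|$.

Let $G$ be classical, so that $p=2$ and $m\ge3$. By (C1) and \eqref{eq:coef}, $n_\rho$ is even and all $c_A$ are nonzero. The maximal classes in $\Su'$ are among the $\orb_{s,\bc,\kappa}$. For $\kappa=\kappa_0$ this class is $\orb_\rho$. For $\kappa>\kappa_0$, Corollary~\ref{cor:cl} allows us to apply Lemma~\ref{lem:cancel}. Hence $\Su(\rho)=\Su'=\bigcup_\kappa\overline{\orb_{s,\bc,\kappa}}$, and this differs from $\overline{\orb_\rho}$ by the same corollary. Proposition~\ref{prop:symb}(4) and (I1) give (2). Parts (4) and (5) of that proposition give (3), for split and twisted groups alike, since these families are $F$-stable.

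Let $G$ be exceptional. If $p\nmid n_\rho$, every extra sheaf has $c_A=0$, by Proposition~\ref{prop:ex}, Lemma~\ref{lem:fourier}(1) and \eqref{eq:coef}. So $\Su'=\overline{\orb_\rho}$ by Corollary~\ref{cor:princ}. If $p\mid n_\rho$, some $A\in\X$ has $c_A\ne0$. Choose one with $\orb_A$ greatest. By Proposition~\ref{prop:ex}, $\Su'=\overline{\orb_A}$ and $\orb_A>\orb_\rho$. Lemma~\ref{lem:cancel} shows that $\rho$ is nonzero on $\orb_A^F$.

In general, write the simply connected cover of the derived group as a product of $F$-simple groups $G_i$. The map $G^F\to G_{\mathrm{ad}}^F=\prod G_{i,\mathrm{ad}}^F$ is surjective, because $Z(G)$ is connected. By Clifford theory, the pullback of $\rho$ to $\prod G_i^F$ is a multiple of a product of $G_{i,\mathrm{ad}}^F$-orbit sums. Each orbit sum is proportional to the restriction of an irreducible character $\rho_i$ of a regular embedding of $G_i$. All the constants involved are prime to $p$. After replacing $F$ by a power on each factor, we may take $G_i$ simple.

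Thus $\rho$ is proportional to $\prod\rho_i$ on unipotent elements. The maximal classes in $\Su(\rho)$ are the products of those for the $\rho_i$, and $\orb_\rho$ is the product of the $\orb_{\rho_i}$. Comparing $p$-parts of degrees shows that $p\nmid n_\rho$ if and only if $p\nmid n_{\rho_i}$ for all $i$. Assertions (1)--(3) follow from the simple case.
\end{proof}

\begin{example}
Let $G=\mathrm{Sp}_{10}$ with $q$ even. Let $\rho$ be any of the four unipotent characters whose symbols, in the usual notation, have entries $1,2,3$. The classes $\orb_1$ and $\orb_3$ come from $(21;2)$ with $\kappa=1$ and from $(111;\varnothing)$ with $\kappa=3$. Their sequences $\Lambda$ are
\[
(-1,-3,-6,-9,-11,\dots)\quad\text{and}\quad(0,-4,-7,-8,-11,\dots).
\]
Their Springer representations are $(21;2)$ and $(3;11)$, and their Jordan types are $(4,4,2)$ and $(6,2,1,1)$ \cite[2.5]{X}. Both have dimension $42$. So $\rho$ is nonzero on two distinct unipotent classes of the largest possible dimension.
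\end{example}

\begin{cor}
Let $Z(G)$ be connected and $G/Z(G)$ simple. Let $g=tu\in G^F$, with $C_G(t)^\circ$ a Levi subgroup. If $\rho(g)\ne0$, then $u\in\Su(\rho)$. For classical groups in characteristic $2$, this applies to every $g\in G^F$.
\end{cor}

\begin{proof}
Some $A$ with $c_A\ne0$ is nonzero at $g$. Apply Lemma~\ref{lem:mixed} and the equality $\Su(\rho)=\Su'$.
\end{proof}

\begin{remark}
If $Z(G)$ is disconnected, a regular embedding shows that Theorem~\ref{thm:main} describes the support of the sum of the $G_{\mathrm{ad}}^F$-conjugates of $\rho$. We have not treated the individual conjugates. Among simple groups in bad characteristic, this concerns only simply connected $E_6$ with $p=2$ and simply connected $E_7$ with $p=3$.
\end{remark}

\end{document}
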